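\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{{\bar c}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{step}{\emph{Step}}


\title[Conservation laws of anti-self-dual Einstein equations]{Conservation laws of anti-self-dual vacuum Einstein equations with nonzero cosmological constant:\\ the complete hierarchy and a four-component law}
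\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all conservation laws, of arbitrary order, of the Przanowski equation and of every level of the two towers of coverings generated by its Lax pair. The level $(k,l)$ carries exactly $k+l+2$ families of two-component laws, each depending on a function of two variables; only two of these families were known. The case $k=l=0$ settles the classification of local conservation laws. We also show that a Godbillon--Vey form yields a nonlocal conservation law which cannot be reduced to laws with fewer than four components.
\end{abstract}

\maketitle

\section*{Introduction}

Lax pairs are the usual source of conservation laws for integrable systems. In more than two independent variables the resulting laws are mostly nonlocal, and proving that they are nontrivial already takes work, cf.\ \cite{k,ksm}. It is harder still to decide whether any have been missed. We do this here for a four-dimensional equation of general relativity.

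By a result of Przanowski \cite{p}, an anti-self-dual Einstein metric with cosmological constant $\Lambda\ne0$ can be written locally as
\[
2\bigl(u_{w\bar w}\,dw\,d\bar w+u_{w\bar z}\,dw\,d\bar z+u_{z\bar w}\,dz\,d\bar w+(u_{z\bar z}+2\Lambda^{-1}e^{\Lambda u})\,dz\,d\bar z\bigr),
\]
where
\begin{equation}\label{prz}
u_{w\bar w}\bigl(u_{z\bar z}+2\Lambda^{-1}e^{\Lambda u}\bigr)-u_{w\bar z}u_{z\bar w}=e^{\Lambda u}u_wu_{\bar w}.
\end{equation}
The relation of \eqref{prz} to the contact structure on twistor space was worked out by Alexandrov, Pioline and Vandoren \cite{apv} and by Hoegner \cite{h}, who found a nonisospectral Lax pair. For other normal forms of these metrics see \cite{dm} and references therein.

Krasil'shchik and Sergyeyev \cite{ks} expanded an eigenfunction of this Lax pair in the spectral parameter and obtained a tower of coverings $\E^k$ over \eqref{prz}. Their main theorem states that the two-component conservation law defining $\E^{k+1}$ over $\E^k$ and its derivatives with respect to $\bar w$, $\bar z$ are linearly independent. A discrete symmetry gives a twin tower. They asked for a proof that \eqref{prz} has no further local conservation laws, which they had checked by computer up to order four, and whether nonlocal laws with three or four components exist. We know of no later work answering these questions.

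We determine the whole space of conservation laws on the product $\E^{k,l}$ of the $k$th level of the first tower and the $l$th level of the second. Besides the two families coming from \cite{ks}, it contains $k+l$ further ones, and nothing else. This includes the theorem of \cite{ks} and, for $k=l=0$, answers the first question. The answer to the second question is negative within the towers, where every law is equivalent to a sum of two-component ones. It is positive in the nonlinear covering attached to the same Lax pair.

The paper is arranged as follows. The new families are constructed in Section~\ref{sec:laws}. Section~\ref{sec:prelim} prepares for Section~\ref{sec:proof}, where we state and prove the main result, Theorem~\ref{thm:main}. The four-component law is the subject of Section~\ref{sec:gv}, and Section~\ref{sec:closing} offers some comments.

\section{Conservation laws in the towers of coverings}\label{sec:laws}

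Rescaling $u$, we set $\Lambda=1$. We write $x=\bar w$, $y=\bar z$ and, as in \cite{ks}, treat $w,z,x,y$ as independent variables. Let $\E$ be the infinite prolongation of \eqref{prz}. Functions are germs of smooth functions of finitely many coordinates on $\E$ or on a covering, at a fixed point where $u_wu_xu_{wx}\neq0$. Holomorphic germs can be used equally well. We denote by $D_i$ the total derivatives and by $d_h$ the horizontal differential. A \emph{conservation law} is a $d_h$-closed horizontal $3$-form. Two laws are \emph{equivalent} if their difference is $d_h$-exact.

The indices $a,b,c$ run over $\{w,z\}$ and $\bc$ runs over $\{x,y\}$; repeated indices are summed, and $dz^a$ stands for $dw$ or $dz$. Put $\eps_w=0$, $\eps_z=1$. For $I=(i_1,i_2)$ put $D_I=D_w^{i_1}D_z^{i_2}$ and $\bar D_I=D_x^{i_1}D_y^{i_2}$. Let $g_{a\bc}=u_{a\bc}$, except that $g_{zy}=u_{zy}+2e^u$. Then \eqref{prz} reads
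\[
\Phi:=\det g-e^uu_wu_x=0 .
\]

Let $t$ be the spectral parameter; $dt$ is regarded as horizontal. The twistor contact form \cite{apv,h} is, in a convenient gauge,
\[
\tau=dt+dy+t(u_x\,dx+u_y\,dy)+t^2e^u\,dz .
\]
One has $d_h\tau=\Sigma+\tau\wedge\gamma$, where
\begin{align*}
\gamma&=u_x\,dx+u_y\,dy+2te^u\,dz,\\
\Sigma&=u_x\,dx\wedge dy+t\,dz^a\wedge(g_{ax}\,dx+g_{ay}\,dy)+t^2e^uu_w\,dw\wedge dz .
\end{align*}
On $\E$ both $\tau$ and $\Sigma$ are annihilated by the fields $L_a=D_a+tV_a+m_a\p_t$, where
\[
V_a=V_a^\bc D_\bc=\frac{g_{ax}D_y-g_{ay}D_x}{u_x},\qquad
m_a=-t\frac{u_{ax}}{u_x}-t^2(V_au+\eps_ae^u).
\]
Thus $L_w,L_z$ span the Cauchy characteristics of $\tau$. Their commutator has no $D_w$ and $D_z$ components, so it vanishes. Moreover,
\[
\iota_{L_a}d_h\tau=\kappa_a\tau,\qquad \kappa_a=-\gamma(L_a)=-tV_au-2\eps_ate^u ,
\]
whence $L_w\kappa_z=L_z\kappa_w$. So for each $s$ the two operators
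\[
\nabla^s_a=L_a-s\kappa_a
\]
commute.

In the variable $p=-tu_x$ the fields $L_a$ become the Lax pair of \cite[Proposition~1]{ks}. The equations $L_aX=0$ for $X=x+\sum_{j\ge1}\chi_jp^j$ take the form\footnote{Up to the sign of $X$, this is the covering of \cite{ks}. We derive it directly from Proposition~1 there, because the rewritten formulas following that proposition contain misprints.}
\begin{equation}\label{cov}
D_a\chi_1=-\frac{g_{ay}}{u_x^2},\qquad D_a\chi_{j+1}=\frac{V_a\chi_j}{u_x}-jb_a\chi_j,
\end{equation}
with $b_a=(u_xV_au-V_au_x+\eps_au_xe^u)/u_x^2$. The involution
\begin{equation}\label{inv}
w\leftrightarrow x,\qquad z\leftrightarrow y,\qquad t\mapsto\bar t=-e^{-u}/t
\end{equation}
preserves $\E$ and multiplies the horizontal form $\tau$ by $e^{-u}t^{-2}$. Hence it preserves the span of the $L_a$. We mark images under \eqref{inv} by a bar and call them twins.

Let $\E^{k,l}$ be the covering with nonlocal coordinates $\bar D_I\chi_j$, $1\le j\le k$, and $D_I\bar\chi_j$, $1\le j\le l$. Let $\F^{k,l}$ be its algebra of functions and $\F^k=\F^{k,0}$. The limit as $k,l\to\infty$ is denoted by $\tilde\E$, with algebra $\tilde\F$. Thus $\E^{0,0}=\E$, and $\E^{k,0}$ is the covering $\E^k$ of \cite{ks}.

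We first complete $X$ to Darboux coordinates. Below $X_j$, $Y_j$, etc.\ are the coefficients of $t^j$; in particular $X_j=(-u_x)^j\chi_j$.

\begin{lemma}\label{lem:darboux}
There are unique series $Y,T,\rho\in\tilde\F[[t]]$ with $Y_0=y$ and
\begin{equation}\label{darboux}
d_hY+T\,d_hX=\rho\tau .
\end{equation}
They satisfy $L_aY=L_aT=0$ and $L_a\rho=-\kappa_a\rho$. One has $T_0=0$, $T_1=u_x$, $\rho_0=Y_1=1$. For $j\ge1$ the coefficients $Y_j,T_j,\rho_j$ lie in $\F^{j-1}$, and modulo $\F^{j-1}$
\begin{equation}\label{lead}
Y_{j+1}\equiv-\frac{j}{j+1}u_xX_j,\qquad
T_{j+1}\equiv-\frac{u_x}{j+1}D_xX_j+\frac{j}{j+1}u_{xx}X_j .
\end{equation}
\end{lemma}

\begin{proof}
The $dx$, $dy$ and $dt$ components of \eqref{darboux} are
\begin{equation}\label{three}
D_xY+TD_xX=tu_x\rho,\quad D_yY+TD_yX=(1+tu_y)\rho,\quad \p_tY+T\p_tX=\rho .
\end{equation}
Their coefficients of $t^j$ determine $T_j$, $\rho_j$ and $Y_{j+1}$, in this order. This gives uniqueness and the statements on the coefficients.

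For the solution of \eqref{three}, the difference of the two sides of \eqref{darboux} is $(L_aY)\,dz^a$. Differentiating this identity along $L_b$ shows that the triple $(L_bY,\,L_bT,\,L_b\rho+\kappa_b\rho)$ also solves the linear system \eqref{three}. Since $L_bY=O(t)$, this triple is zero by uniqueness.
\end{proof}

For $f\in\tilde\F$ and series $X'=x+O(t)$, $Y'=y+O(t)$ put
\[
f[X',Y']=\sum_I\frac{(X'-x)^{i_1}(Y'-y)^{i_2}}{i_1!\,i_2!}\,\bar D_If .
\]
Termwise differentiation gives the chain rule
\begin{equation}\label{chain}
L_a\bigl(f[X',Y']\bigr)=(D_af)[X',Y']+(D_xf)[X',Y']\,L_aX'+(D_yf)[X',Y']\,L_aY'.
\end{equation}

\begin{proposition}\label{prop:zeta}
Fix $k\ge0$. For $k<j\le2k+1$ there is a function $\zeta_j\in(-1)^j\chi_j+\F^{j-1}$ such that $D_w\zeta_j$ and $D_z\zeta_j$ lie in $\F^k$.
\end{proposition}

\begin{proof}
Let $X^\circ$, $Y^\circ$, $T^\circ$ be the Taylor polynomials of $X$, $Y$, $T$ of degrees $k$, $k$, $k+1$. Their coefficients lie in $\F^k$. Define $\zeta_j$ recursively by
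\[
X=X^\circ+\sum_{j>k}\zeta_j[X^\circ,Y^\circ]\,(T^\circ)^j .
\]
Then $\zeta_j\in(-1)^j\chi_j+\F^{j-1}$. The series $L_aX^\circ$ and $L_aY^\circ$ are $O(t^{k+1})$, and $L_aT^\circ=O(t^{k+2})$. Applying $L_a$ and using \eqref{chain}, we get
\[
\sum_{j>k}(D_a\zeta_j)[X^\circ,Y^\circ]\,(T^\circ)^j=-L_aX^\circ+O(t^{2k+2}).
\]
This determines $D_a\zeta_j$ for $j\le 2k+1$ recursively, as elements of $\F^k$.
\end{proof}

Consequently $\E^{k,l}$ has the two-component conservation laws
\begin{equation}\label{omega}
\omega_j=(D_w\zeta_j\,dw+D_z\zeta_j\,dz)\wedge dx\wedge dy,\qquad k<j\le2k+1,
\end{equation}
and the twin laws $\bar\omega_j$, $l<j\le 2l+1$. They remain closed when multiplied by functions $f(x,y)$ and $\bar f(w,z)$, respectively. Any functions $\zeta_j$ with the properties stated in Proposition~\ref{prop:zeta} may be used in what follows.

The law $\omega_{k+1}$ is the one found in \cite{ks}. The first additional law occurs for $k=1$. Put
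\[
M=\frac1{u_x}D_y-\chi_1D_x+D_x\chi_1+\frac{u_{xy}}{u_x^2}-\frac{2u_y}{u_x}.
\]
Then \eqref{cov} gives $D_a\chi_3=-[D_a,M]\chi_2$, so we may take $\zeta_3=-\chi_3-M\chi_2$. The resulting law
\[
D_z\bigl(M(D_w\chi_2)\bigr)=D_w\bigl(M(D_z\chi_2)\bigr)
\]
involves only $u$ and $\chi_1$.

\section{Completeness of the conservation laws: preliminaries}\label{sec:prelim}

\subsection{General facts}\label{sec:facts}

Let $\delta$ be the Cartan differential and $\varphi=\delta u$. Let $\C^{k,l}$ and $\tilde\C$ be the modules of Cartan $1$-forms on $\E^{k,l}$ and $\tilde\E$. They are modules over the ring $\D$ of operators in total derivatives, and $\delta$ commutes with the $D_i$. For a $\D$-module $\M$ we write $H^q(\M)$ for the horizontal cohomology with coefficients in $\M$. We use three standard results.

\begin{enumerate}
\item[(A)] Vinogradov's spectral sequence has $E_1^{p,q}=H^q(\bigwedge^p\C)$, with $d_1$ induced by $\delta$. It converges to the de Rham cohomology, which vanishes in positive degrees for germs \cite{book}.
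\item[(B)] Suppose that $\C$ has a resolution by free $\D$-modules of finite rank whose complex of symbols is exact. Then $H^{4-i}(\C\otimes\M)$ is the $i$th homology of the adjoint complex with coefficients in $\M$; see \cite{ts} and \cite[\S2.3]{v}.
\item[(C)] Let $\ell$ be the linearization of $\Phi$. A conservation law of $\E$ is determined up to equivalence by its generating function. The latter is a cosymmetry, i.e., a solution of $\ell^*\psi=0$ \cite[Ch.~5]{book}.
\end{enumerate}

\subsection{Cartan forms and their symbols}

For a horizontal $1$-form $\nu$ with $\nu(L_a)=0$, Cartan's formula gives
\begin{equation}\label{lie}
\Lie_{L_a}\nu=\iota_{L_a}d_h\nu-(\delta\nu)(L_a),
\end{equation}
where $\delta$ acts on the coefficients of $\nu$. In particular,
\begin{equation}\label{lietau}
\Lie_{L_a}\tau=\kappa_a\tau-t^2(V_a+\eps_ae^u)\varphi .
\end{equation}
The next lemma realizes Hoegner's recursion for linearized solutions \cite{h} by Cartan forms.

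\begin{lemma}\label{lem:theta}
There is a series $\Theta=\sum_{n\in\mathbb Z}\theta_nt^{n+1}$ with $\nabla^1_a\Theta=0$ and $\theta_0=\varphi$ such that, for $n\ge1$, $\theta_n\in\C^{n,0}$, $\theta_{-n}=(-e^{-u})^n\bar\theta_n$, and
\begin{equation}\label{thetalead}
\theta_n\equiv\frac{(-u_x)^{n+1}}{n+1}\,\delta\chi_n
\end{equation}
modulo Cartan forms of $\E^{n-1,0}$.
\end{lemma}

\begin{proof}
Put $\theta^+=(\delta Y+T\delta X)/\rho=O(t^2)$. By Lemma~\ref{lem:darboux}, the form $dY+T\,dX=\rho(\tau+\theta^+)$ is invariant under $L_a$. So \eqref{lietau} gives
\[
\nabla^1_a\theta^+=t^2(V_a+\eps_ae^u)\varphi .
\]
With its Cartan part included, the twin of $\tau$ is $e^{-u}t^{-2}(\tau+t\varphi)$. Hence
\[
d\bar Y+\bar T\,d\bar X=\hat\rho\,(\tau+t\varphi+\theta^-),\qquad \hat\rho=e^{-u}t^{-2}\bar\rho,\quad\theta^-=t^2e^u\bar\theta^+ .
\]
This form is invariant too. Therefore $L_a\hat\rho=-\kappa_a\hat\rho$ and $\nabla_a^1(t\varphi+\theta^-)=t^2(V_a+\eps_ae^u)\varphi$. Take $\Theta=\theta^-+t\varphi-\theta^+$. Formula \eqref{thetalead} follows from \eqref{lead}.
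\end{proof}

In components, $\nabla^1_a\Theta=0$ reads
\begin{equation}\label{rec}
\Bigl(D_a-(n+2)\frac{u_{ax}}{u_x}\Bigr)\theta_{n+1}+\bigl(V_a-nV_au+(1-n)\eps_ae^u\bigr)\theta_n=0 .
\end{equation}
Eliminating $\theta_1$ from the two relations with $n=0$ gives $\ell\varphi=0$, because
\begin{equation}\label{ell}
D_z\circ u_x^{-2}V_w-D_w\circ u_x^{-2}(V_z+e^u)=u_x^{-3}\ell .
\end{equation}
Indeed, the two sides have the same principal symbol and annihilate $\varphi$, while $\varphi$ and the $D_i\varphi$ are linearly independent.

\begin{lemma}\label{lem:res}
Let $k\geq1$ and $m=k+l$. The generators $\theta_n$, $-l\le n\le k$, the relations \eqref{rec} with $-l\le n<k$, and the identities among them that follow from $[\nabla^1_w,\nabla^1_z]=0$ form a resolution
\[
0\to\D^{m-1}\to\D^{2m}\to\D^{m+1}\to\C^{k,l}\to0
\]
with exact complex of symbols. The forms $D_I\theta_n$, $n\in\mathbb Z$, are a basis of $\tilde\C$ over $\tilde\F$.
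\end{lemma}

\begin{proof}
By \eqref{thetalead}, a basis of $\C^{k,l}$ consists of a basis of the Cartan forms of $\E$, the $\bar D_I\theta_n$ with $1\le n\le k$, and the $D_I\theta_{-n}$ with $1\le n\le l$. The matrix $(V_a^\bc)$ is invertible. So \eqref{rec} and its consequence $\ell\varphi=0$ reduce every derivative of a generator to this basis. Hence \eqref{rec} are defining relations.

Let $\lambda_a$, $\mu_a$ be the symbols of $D_a$, $V_a$, and represent $\theta_n$ by $\xi^n$. After homogenization in $\xi$, the complex of symbols is the part of degree $m$ in $(\xi_0,\xi_1)$ of the Koszul complex of the two coprime polynomials $\lambda_a\xi_1+\mu_a\xi_0$. It is therefore exact. It follows that the complex of $\D$-modules is exact and that the graded module of $\C^{k,l}$ is the cokernel of the symbols. In the limit this cokernel is
\[
\tilde\F[\lambda,\mu,\xi^{\pm1}]/(\lambda_a\xi+\mu_a)=\tilde\F[\lambda,\xi^{\pm1}].\qedhere
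\]
\end{proof}

We assign to $D_I\theta_n$ the \emph{order} $|I|$ and the \emph{symbol} $\lambda^I\xi^n$. On symbols, the operators act by multiplication:
\begin{equation}\label{symb}
D_a\mapsto\lambda_a,\qquad V_a\mapsto-\xi\lambda_a,\qquad L_a\mapsto(1-t\xi)\lambda_a .
\end{equation}
Likewise $D_\bc\mapsto k_\bc$, where the linear forms $k_x,k_y$ in $\lambda$ are defined by $V_a^\bc k_\bc=-\xi\lambda_a$. In particular, $D_w$ is injective on $\tilde\C$. Applying this to $\delta f$, we obtain
\begin{equation}\label{const}
D_wf=D_zf=0,\quad f\in\tilde\F\quad\Longrightarrow\quad f=f(x,y).
\end{equation}

\subsection{Generating functions}

Write $\M[i,j]$ for the Laurent polynomials in $t$ with coefficients in $\M$ and degrees between $i$ and $j$. From now on $\nabla_a=\nabla_a^{-3}$. A pair $\alpha=(\alpha_w,\alpha_z)$ is \emph{closed} if $\nabla_w\alpha_z=\nabla_z\alpha_w$.

The form $\tau\wedge\Sigma=\tau\wedge d_h\tau$ has kernel spanned by the $L_a$ and is multiplied by $2\kappa_a$ under differentiation along $L_a$. Hence $d_h(G\,\tau\wedge\Sigma)=\nabla^{-2}_aG\,dz^a\wedge\tau\wedge\Sigma$ for any $G$. Taking the residue in $t$ gives
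\begin{equation}\label{green}
d_h\Res(G\Sigma)=\Res\bigl(\nabla_a^{-2}G\,dz^a\wedge\Sigma\bigr).
\end{equation}
Since $dw\wedge dz\wedge\Sigma=u_x\,dw\wedge dz\wedge dx\wedge dy$, the adjoint of $\nabla^1_a$ with respect to the pairing $\Res(u_xGG')$ is $-\nabla_a$. So the adjoint of the resolution in Lemma~\ref{lem:res} is
\begin{equation}\label{adj}
\M[-k-2,l-4]\longrightarrow\M[-k-2,l-3]^2\longrightarrow\M[-k-2,l-2],
\end{equation}
with maps $P\mapsto(\nabla_wP,\nabla_zP)$ and $\alpha\mapsto\nabla_w\alpha_z-\nabla_z\alpha_w$.

\begin{lemma}\label{lem:gen}
Let $k\ge1$. For $\M=\F^{k,l}$, the homology groups of \eqref{adj} at the left and middle terms are $H^2(\C^{k,l})$ and $H^3(\C^{k,l})$. A closed pair $\alpha$ corresponds to the class of $\Res(\Theta\,\alpha_a\,dz^a\wedge\Sigma)$. A conservation law $\omega$ of $\E^{k,l}$ is trivial if the class of $\delta\omega$ in $H^3(\C^{k,l})$ is zero.
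\end{lemma}

\begin{proof}
The first two claims follow from (B) and \eqref{green}. Further, $\bigwedge^p\C$ is a direct summand of $\C\otimes\C^{\otimes(p-1)}$. So (B) gives $E_1^{p,q}=0$ for $p\ge1$, $q\le1$. It also embeds $E_1^{2,2}$ in the kernel of $\nabla_w$ on $\C^{k,l}[-k-2,l-4]$, which is zero by \eqref{symb}. Thus the kernel of $d_1\colon E_1^{0,3}\to E_1^{1,3}$ survives to $E_\infty$, and it vanishes by (A).
\end{proof}

\section{Completeness of the conservation laws: the proof}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $k,l\ge0$. Every conservation law of $\E^{k,l}$, of any order, is equivalent to exactly one law of the form
\begin{equation}\label{all}
\sum_{j=k+1}^{2k+1}f_j(x,y)\,\omega_j+\sum_{j=l+1}^{2l+1}\bar f_j(w,z)\,\bar\omega_j .
\end{equation}
Moreover, the local cosymmetries of the Przanowski equation are exactly the functions $f(x,y)/u_x^3+\bar f(w,z)/u_w^3$.
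\end{theorem}

The proof rests on the following vanishing statement. Put $\A=\tilde\F[t,t^{-1}]$.

\begin{proposition}\label{prop:van}
Let $s\ne0$. If $\alpha_w,\alpha_z\in\A$ and $\nabla^s_w\alpha_z=\nabla^s_z\alpha_w$, then there is a unique $P\in\A$ with $\alpha_a=\nabla^s_aP$.
\end{proposition}

\begin{proof}
We prove the analogous statement for $1$-forms, where symbols can be used, and then return to functions by contracting with an Euler field. Linearizing a second time, as we do in Step~\ref{st:obs}, is a device familiar from the classification of symmetries of the Einstein equations \cite{at}.

\begin{step}[symbols of $1$-forms]\label{st:symb}
Introduce one more variable $r$ and the commuting fields $\hat L_a=L_a-\kappa_ar\p_r$. Then $\hat L_a(r^sP)=r^s\nabla^s_aP$. Let $\N$ be the module of $1$-forms in the coordinates of $\tilde\E$, $t$ and $\log r$ that have coefficients in $\A$ and annihilate $\hat L_w$, $\hat L_z$. The commuting operators $\LL_a=\Lie_{\hat L_a}-s\kappa_a$ act on $\N$.

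A basis of $\N$ over $\A$ consists of the $D_I\theta_n$ and the four horizontal forms $\tau$, $\eta=dr/r-\gamma$ and $e_a=\iota_{L_a}\p_t\Sigma$. Explicitly,
\begin{equation}\label{e}
e_w=g_{wx}dx+g_{wy}dy+te^uu_w\,dz,\qquad e_z=g_{zx}dx+g_{zy}dy-te^uu_w\,dw .
\end{equation}
Give order $0$ to $\tau,\eta$ and order $1$ to $e_a$. Let $\N_n$ consist of the forms of order at most $n$.

Differentiating $d_h\tau=\Sigma+\tau\wedge\gamma$ in $t$ gives $d_h\gamma=\p_t\Sigma+2e^u\tau\wedge dz$. Together with \eqref{lie} this yields
\begin{gather*}
\LL_a\tau\equiv-t^2V_a\varphi,\qquad \LL_a\eta\equiv-e_a+tV_a\varphi\pmod{\N_0},\\
\LL_ae_b\equiv-tV_aD_b\varphi\pmod{\N_1}.
\end{gather*}
Extend the symbol map by
\[
\tau\mapsto\frac{t^2\xi}{1-t\xi},\qquad e_a\mapsto\frac{t\xi\lambda_a}{1-t\xi},\qquad\eta\mapsto1-\frac1{(1-t\xi)^2}.
\]
Then $\LL_a\N_n\subset\N_{n+1}$, and $\LL_a$ multiplies every symbol by $(1-t\xi)\lambda_a$. The symbol map identifies $\N_n/\N_{n-1}$ with the elements of degree $n$ in $\lambda$ of
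\begin{equation}\label{poles}
(1-t\xi)^{-\max(2-n,\,0)}\A[\lambda,\xi^{\pm1}].
\end{equation}
In particular, $\LL_w$ and $\LL_z$ are injective.
\end{step}

\begin{step}[lowering the order]\label{st:red}
Let $\nu_w,\nu_z\in\N_n$ and $\LL_w\nu_z=\LL_z\nu_w$. We claim that $\nu_a=\LL_a\mu$ for some $\mu\in\N$. By Step~\ref{st:symb}, the symbol of $\nu_a$ is $\lambda_ah$, where $h$ lies in \eqref{poles} and has degree $n-1$. For $n=0$ this forces $\nu_a=0$. For $n=1,2$ the quotient $h/(1-t\xi)$ is the symbol of some $\mu\in\N_{n-1}$, and $\nu_a-\LL_a\mu\in\N_{n-1}$. The same holds for $n\ge3$ if the polynomial
\[
\sigma=h|_{\xi=1/t}=\sum_{|I|=n-1}\sigma_I\lambda^I\in\A[\lambda]
\]
vanishes. So the claim follows by induction once we show that $\sigma=0$.
\end{step}

\begin{step}[the obstruction vanishes]\label{st:obs}
Let $n\ge3$. Subtracting $\LL_a\mu$, where $\mu$ has symbol $(h-\sigma)/(1-t\xi)$, we may assume that
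\[
\nu_a=\sum_I\sigma_ID_ID_a\varphi+\nu'_a,\qquad\nu'_a\in\N_{n-1}.
\]
Consider the symbol of order $n$ of $\LL_w\nu_z-\LL_z\nu_w=0$ at $\xi=1/t$. The forms $\nu_a'$ do not contribute, since by \eqref{poles} symbols of order $n-1\ge2$ have no pole. In the other terms we move $V_a$ past $D_I$. We then use that $(V_wD_z-V_zD_w)\varphi$ has order at most one, by $\ell\varphi=0$. The result is
\begin{equation}\label{kill}
\lambda_zL_w\sigma-\lambda_wL_z\sigma-t\,k_\bc\bigl(\lambda_zD_cV_w^\bc-\lambda_wD_cV_z^\bc\bigr)\frac{\p\sigma}{\p\lambda_c}+\beta\sigma=0 .
\end{equation}
Here $L_a$ acts on the coefficients of $\sigma$, the $k_\bc$ are taken at $\xi=1/t$, and $\beta$ is linear in $\lambda$. The coefficients of $L_a$, $k_\bc$ and $\beta$ depend only on $t$ and the $2$-jet of $u$.

Apply $\delta$ to \eqref{kill}, and write the symbols of the resulting Cartan forms in new variables $\lambda',\xi'$. Let $N\geq2$ be the least integer such that all $\delta\sigma_I$ have order at most $N$, and let $\sigma'$ be the symbol of order $N$ of $\delta\sigma$. The first two terms of \eqref{kill} contribute the symbol
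\[
(\lambda'_w\lambda_z-\lambda'_z\lambda_w)(1-t\xi')\,\sigma'
\]
of order $N+1$. Everything else has order at most $\max(N,3)$. If $N\ge3$, we get $\sigma'=0$, contrary to the choice of $N$. Hence $N=2$.

The only other contribution of order $3$ comes from $k_\bc\,\delta(D_cV_a^\bc)$, whose symbol is $\lambda'_c\lambda'_a(k'_xk_y-k'_yk_x)/u_x$. Setting $\xi'=1/t$ removes the term with $\sigma'$ and leaves
\[
(\lambda'_w\lambda_z-\lambda'_z\lambda_w)\,(k'_xk_y-k'_yk_x)\,\lambda'_c\frac{\p\sigma}{\p\lambda_c}=0 .
\]
At $\xi=\xi'=1/t$ the second factor is an invertible multiple of the first. So $\p\sigma/\p\lambda_c=0$. As $\sigma$ is homogeneous of positive degree, $\sigma=0$.
\end{step}

\begin{step}[return to functions]\label{st:euler}
Put $\alpha=r^s\alpha_a\,dz^a$ and
\[
r^s\nu_a=\iota_{\hat L_a}d\alpha=\Lie_{\hat L_a}\alpha-d(r^s\alpha_a).
\]
The hypothesis says that $d\alpha(\hat L_w,\hat L_z)=0$. Hence $\nu_a\in\N$ and $\LL_w\nu_z=\LL_z\nu_w$, and by Step~\ref{st:red} we have $\nu_a=\LL_a\mu$. Contract this with $r\p_r$, which commutes with $\hat L_a$. We get $-s\alpha_a=\nabla^s_a(\mu(r\p_r))$, which proves existence.

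If $\nabla^s_aP=0$, then $r^{-s}d(r^sP)$ lies in $\N$ and is killed by $\LL_a$. It is therefore zero, and contraction with $r\p_r$ gives $sP=0$.\qedhere
\end{step}
\end{proof}

\begin{lemma}\label{lem:polar}
Let $k,l\ge0$ and $P\in\A$.
\begin{enumerate}
\item[(i)] If the coefficients of $\nabla_wP$ and $\nabla_zP$ lie in $\F^{k,l}$, then so do those of $P$.
\item[(ii)] If the coefficients of $P$ lie in $\F^{k,l}$ and $\nabla_aP=O(t^{-k-2})$, then
\begin{equation}\label{polar}
P=\rho^3\sum_{j=k+1}^{2k+1}c_j[X,Y]\,T^{-j-2}+O(t^{-k-2})
\end{equation}
with unique functions $c_j=c_j(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P$ is defined on $\E^{k',l'}$ with $k'>k$, $l'\ge l$. For any $h(x,y)$ the derivation $\p_h=\sum_I(\bar D_Ih)\,\p/\p(\bar D_I\chi_{k'})$ commutes with the total derivatives on $\E^{k',l'}$ and kills $\F^{k'-1,l'}$. So $\nabla_a\p_hP=0$, and $\p_hP=0$ by Proposition~\ref{prop:van}. Since $h$ is arbitrary, $P$ is defined on $\E^{k'-1,l'}$. The twin variables are removed in the same way.

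(ii) There is a unique finite expansion of the form \eqref{polar} with $j>k$ and $c_j\in\tilde\F$. By \eqref{chain} and Lemma~\ref{lem:darboux}, $\nabla_a$ acts on it by replacing $c_j$ with $D_ac_j$. Hence $c_j=c_j(x,y)$ by \eqref{const}.

Let $j$ be the largest index with $c_j\ne0$. Suppose that $i=j-k-1$ exceeds $k$. The coefficient of $t^{-k-3}$ in $P$ involves the coefficients of $X,Y,\rho$ up to $t^i$ and those of $T$ up to $t^{i+1}$. By Lemma~\ref{lem:darboux}, it depends on the coordinate $D_x\chi_i$ only through the term $-(j+2)c_ju_x^{-j-3}T_{i+1}$. By \eqref{lead} this dependence is nontrivial, which is impossible for an element of $\F^{k,l}$. Thus $j\le2k+1$.
\end{proof}

The lemma has a twin at $t=\infty$. Indeed, $L_a=tV_a^\bc\bar L_\bc$ and $\nabla_a=\hat\rho^3\circ L_a\circ\hat\rho^{-3}$, with $\hat\rho$ as in the proof of Lemma~\ref{lem:theta}. So if $P$ has coefficients in $\F^{k,l}$ and $\nabla_aP$ has degree at most $l-3$, then, up to terms of degree at most $l-4$,
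\begin{equation}\label{polar2}
P=\hat\rho^3\sum_{j=l+1}^{2l+1}\bar c_j[\bar X,\bar Y]\,\bar T^{-j-2},\qquad\bar c_j=\bar c_j(w,z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{step}{0}
If $(k,l)\neq(0,0)$, we may assume by \eqref{inv} that $k\ge1$. This case occupies the first two steps.

\begin{step}[invariants of a conservation law]
Let $\omega$ be a conservation law of $\E^{k,l}$. By Lemma~\ref{lem:gen}, $\delta\omega$ is represented by a closed pair $\alpha$ with degrees in $[-k-2,l-3]$. By Proposition~\ref{prop:van} and Lemma~\ref{lem:polar}(i), $\alpha_a=\nabla_aP$ for a unique $P\in\F^{k,l}[t,t^{-1}]$. So \eqref{polar} and \eqref{polar2} assign to $\omega$ functions $c_{k+1},\dots,c_{2k+1}$ and $\bar c_{l+1},\dots,\bar c_{2l+1}$. All of them vanish exactly when $P\in\F^{k,l}[-k-2,l-4]$. Hence they do not depend on the choice of $\alpha$, and by Lemma~\ref{lem:gen} they define an injective linear map on equivalence classes of conservation laws.
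\end{step}

\begin{step}[invariants of the laws \eqref{all}]
Let $\omega=f(x,y)\omega_j$, with associated $P$. Let $J\ge j$ and $J'\ge l$ be minimal such that $c_i=0$ for $i>J$ and $\bar c_i=0$ for $i>J'$. Then $P$ has degrees in $[-J-2,J'-4]$. By \eqref{green}, on $\E^{J,J'}$ we have
\[
d_h(f\,\delta\zeta_j\,dx\wedge dy)=\delta\omega=d_h\bigl(\Res(P\Theta\Sigma)+\beta\bigr),
\]
where the $2$-form $\beta$ has coefficients in $\C^{k,l}$. Lemma~\ref{lem:gen} and Proposition~\ref{prop:van} give $H^2(\C^{J,J'})=0$. Therefore the form
\begin{equation}\label{exact}
f\,\delta\zeta_j\,dx\wedge dy-\Res(P\Theta\Sigma)-\beta
\end{equation}
is exact, and its $dx\wedge dy$ component lies in $D_x\C^{J,J'}+D_y\C^{J,J'}$.

Factor out the Cartan forms of $\E^{J-1,J'}$. The quotient has the basis $\bar D_I\delta\chi_J$, so no nonzero multiple of $\delta\chi_J$ is a sum of $x$- and $y$-derivatives in it. By \eqref{thetalead} and \eqref{polar}, the $dx\wedge dy$ component of $\Res(P\Theta\Sigma)$ reduces to
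\[
u_x\cdot c_Ju_x^{-J-2}\cdot\theta_J\equiv\frac{(-1)^{J+1}}{J+1}\,c_J\,\delta\chi_J .
\]
If $J>j$, this forces $c_J=0$, contrary to minimality. So $J=j$ and $c_j=-(j+1)f$.

If $J'>l$, factor out the Cartan forms of $\E^{J,J'-1}$ instead. The $dw\wedge dz$ component of \eqref{exact} then reduces to $\pm\bar c_{J'}\delta\bar\chi_{J'}/(J'+1)$, and $\bar c_{J'}=0$ follows in the same way. Hence all $\bar c_i$ vanish. The same argument with the two components interchanged shows that $\bar f\bar\omega_j$ has all $c_i=0$, $\bar c_i=0$ for $i>j$, and $\bar c_j=\pm(j+1)\bar f$.

Thus the map $(f_j,\bar f_j)\mapsto(c_j,\bar c_j)$ is triangular with nonzero constants on the diagonal, and so it is bijective. With the first step, this proves the theorem for $k\ge1$.
\end{step}

\begin{step}[$k=l=0$]
For a function $\psi$ on $\E$ let $\alpha_a=t^{-3}(D_a+3u_{ax}/u_x)\psi$. This is the lowest term of $\nabla_a(t^{-3}\psi)$. Taking adjoints in \eqref{ell} gives
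\[
\nabla_w\alpha_z-\nabla_z\alpha_w=t^{-2}u_x^{-1}\ell^*\psi .
\]
So for a cosymmetry $\psi$ we have $\alpha_a=\nabla_aP$, where $P$ has local coefficients. Since $\nabla_a(P-t^{-3}\psi)=O(t^{-2})$, formula \eqref{polar} with $k=0$ gives
\[
P-t^{-3}\psi=c_1u_x^{-3}t^{-3}+O(t^{-2}).
\]
In particular $P=O(t^{-3})$, and then \eqref{polar2} with $l=0$ gives $P=-\bar c_1u_w^{-3}t^{-3}$. Hence $\psi=-c_1/u_x^3-\bar c_1/u_w^3$.

Conversely, we have $\zeta_1=-\chi_1$, and the identity
\[
D_z(g_{wy}/u_x^2)-D_w(g_{zy}/u_x^2)=2\Phi/u_x^3
\]
holds for arbitrary $u$. So $f\omega_1$ and $\bar f\bar\omega_1$ have generating functions $\pm2f/u_x^3$ and $\pm2\bar f/u_w^3$. Their sum vanishes only if $f=\bar f=0$, and (C) completes the proof.\qedhere
\end{step}
\end{proof}

Since $f\omega_j=d_h(f\zeta_j\,dx\wedge dy)$ and $\zeta_j\in\pm\chi_j+\F^{j-1}$, we obtain the following.

\begin{corollary}
Every conservation law of $\E^{k,l}$ is equivalent to a sum of two-component laws. Adjoining the potentials $\zeta_j$, $\bar\zeta_j$ of these laws yields the covering $\E^{2k+1,2l+1}$. The full covering $\tilde\E$ has no nontrivial conservation laws.
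\end{corollary}

Theorem~\ref{thm:main} contains the main result of \cite{ks}. The laws considered there are the $1$-forms $\bar D_I\alpha$, where $\alpha=D_a\chi_{k+1}\,dz^a$, taken modulo forms $D_ah\,dz^a$ with $h\in\F^k$. Suppose that $\sum_IC_I\bar D_I\alpha$ is of the latter type, with constant $C_I$. Multiply by $f(x,y)\,dx\wedge dy$ and integrate by parts. We find that $\bigl(\sum_I(-1)^{|I|}C_I\bar D_If\bigr)\omega_{k+1}$ is trivial for every $f$. So all $C_I$ vanish.

\section{A four-component conservation law}\label{sec:gv}

Consider the nonlinear covering $\Q$ of $\E$ defined by
\[
D_aq+qV_aq=m_a|_{t=q} .
\]
These equations say that the graph $t=q$ is tangent to $L_w$ and $L_z$. Let $\tilde\Q$ be the product of $\Q$ and $\tilde\E$ over $\E$. We work at a point where $q\ne0$ and $q_w\neq0$. In this section $t$ is replaced by $q$ in $\gamma$, $\Sigma$, $\kappa_a$, $e_a$, and $L_a$ means $D_a+qV_a$. Put
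\[
\Gamma=dy+q(u_x\,dx+u_y\,dy)+q^2e^u\,dz,\qquad\tau_q=d_hq+\Gamma .
\]
Let $v=q_w^{-1}D_w$ and $\gamma_j=v^j\Gamma$, where $v$ acts on coefficients. For instance,
\[
\gamma_1=\frac{(qu_x)_w\,dx+(qu_y)_w\,dy+(q^2e^u)_w\,dz}{q_w}.
\]
We say that a conservation law $\omega$ has \emph{at most three components} if $\omega\wedge dx^i=0$ for one of the variables $x^i\in\{w,z,x,y\}$. In divergence form, such a law omits one total derivative.

\begin{theorem}\label{thm:gv}
The form $\Omega=\gamma_1\wedge d_h\gamma_1$ is a conservation law of $\Q$. Neither on $\Q$ nor on $\tilde\Q$ is it equivalent to a sum of conservation laws with at most three components each. In particular, it is nontrivial.
\end{theorem}

The form $\Omega$ is the Godbillon--Vey form \cite{gv} of the foliation $\tau_q=0$. Such forms are known to give conservation laws in fluid dynamics, see \cite{wpah} and references therein. The forms $\gamma_j$ are a Godbillon--Vey sequence, cf.\ \cite{c}, and the first equality in \eqref{var} below is the classical variation formula.

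\begin{proof}
\setcounter{step}{0}
The $3$-form $\tau_q\wedge d_h\tau_q$ in four variables annihilates $L_w$ and $L_z$, so it is zero. We have $\tau_q(v)=1$ and $\iota_vd_h\tau_q=\gamma_1$. Differentiating repeatedly along $v$, we obtain
\begin{equation}\label{gvs}
\begin{gathered}
d_h\tau_q=\tau_q\wedge\gamma_1,\qquad d_h\gamma_1=\tau_q\wedge\gamma_2,\\
d_h\gamma_2=\gamma_1\wedge\gamma_2+\tau_q\wedge\gamma_3,\qquad d_h\gamma_3=2\gamma_1\wedge\gamma_3+\tau_q\wedge\gamma_4 .
\end{gathered}
\end{equation}
Hence $d_h\Omega=0$. Comparison with $d_h\tau_q=\Sigma+\tau_q\wedge\gamma$ gives $\Sigma=\tau_q\wedge(\gamma_1-\gamma)$ and $\gamma_1(L_a)=\gamma(L_a)$. It suffices to prove the remaining claim on $\tilde\Q$.

\begin{step}[an invariant]
Let $\V$ be the module of Cartan forms of $\tilde\Q$ modulo those of $\tilde\E$. Let $\delta'$ be the induced differential and $\vartheta=\delta'q$. The forms $\bar D_I\vartheta$ are a basis of $\V$. So the cohomology of $\V$ in the directions $x,y$ is concentrated in degree two, and it consists of the multiples of $\vartheta\,dx\wedge dy$. The linearized equations $D_a\vartheta+V_a(q\vartheta)=(\p_tm_a)\vartheta$ give
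\[
D_a(u_xP\vartheta)\equiv u_x(\nabla^{-2}_aP)\,\vartheta\pmod{D_x\V+D_y\V},\qquad\nabla_a^{-2}=L_a+2\kappa_a .
\]
Thus $H^3(\V)$ is the space of pairs with $\nabla^{-2}_w\alpha_z=\nabla^{-2}_z\alpha_w$, modulo pairs $\nabla_a^{-2}P$. The pair attached to a closed $3$-form is found by reducing its $dz^a\wedge dx\wedge dy$ component to $u_x\alpha_a\vartheta$.

Write $\simeq$ for equality modulo exact forms. By \eqref{gvs},
\[
\delta'\Omega\simeq2\,\delta'\gamma_1\wedge\tau_q\wedge\gamma_2=2(\delta'\tau_q\wedge\gamma_1-d_h\delta'\tau_q)\wedge\gamma_2 .
\]
Now $\delta'\tau_q=d_h\vartheta+\vartheta\gamma$ and $d_h(\tau_q\wedge\gamma_3)=\gamma_1\wedge\tau_q\wedge\gamma_3$. Integrating by parts twice, we get
\begin{equation}\label{var}
\delta'\Omega\simeq-2\,\delta'\tau_q\wedge\tau_q\wedge\gamma_3\simeq-2\vartheta\,\gamma_3\wedge\Sigma .
\end{equation}
Since $\gamma_3\wedge\Sigma=\gamma_3(L_a)\,dz^a\wedge\Sigma$, the class of $\delta'\Omega$ is given by the pair $\alpha_a=-2\gamma_3(L_a)$.
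\end{step}

\begin{step}[symbols on $\tilde\Q$]
Let $\N_\Q$ be the module of $1$-forms in the coordinates of $\tilde\Q$ and $\log r$ that annihilate $\hat L_w$, $\hat L_z$. The pullback of $\tau$ under $t=q$ is $\tau_q+\delta q$. Hence a basis of $\N_\Q$ consists of the pullback of our basis of $\N$ and the forms $\bar D_I\delta q$ with $|I|\ge1$. Pulled-back forms keep their orders and symbols, with $t=q$.

Let $\tau_w=q_w$ and $\tau_z$ be the $dw$ and $dz$ components of $\tau_q$. By \eqref{e},
\[
\tau_q=\frac{\tau_ze_w-\tau_we_z}{qe^uu_w}.
\]
So $\delta q$ has order $1$ and symbol
\[
-\frac{\xi\Delta}{e^uu_w(1-q\xi)},\qquad\Delta=\tau_z\lambda_w-\tau_w\lambda_z .
\]
Give $\bar D_I\delta q$ the order $|I|+1$ and this symbol multiplied by $k_x^{i_1}k_y^{i_2}$. For fixed $|I|\geq1$, the residues of these symbols at $\xi=1/q$ are linearly independent, while the other basis elements of the same order have no pole. So the symbol map stays injective.

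The operator $\LL_a$ still multiplies symbols by $(1-q\xi)\lambda_a$. For pulled-back forms, including $\delta q$, this holds because the graph is tangent to $L_a$. For $\bar D_I\delta q$ it follows by commuting $L_a$ with $\bar D_I$. Two consequences will be used:
\begin{enumerate}
\item[(a)] each $\LL_a$ is injective on $\N_\Q$;
\item[(b)] if $\nu$ is a Cartan form of order at least $2$, then the symbol of $L_a\nu$ at $\xi=1/q$ is divisible by $\Delta$.
\end{enumerate}
\end{step}

\begin{step}[laws with at most three components]
Suppose that $\nabla_w^{-2}P=0$, and put $F=r^{-2}P$. The form $r^2(dF-(\hat L_zF)\,dz)$ lies in $\N_\Q$ and is killed by $\LL_w$, with $s=-2$. By (a) it vanishes, and contraction with $r\p_r$ gives $P=0$. The same holds for $\nabla_z^{-2}$.

If $\omega\wedge dz=0$, the pair attached to $\delta'\omega$ has $\alpha_w=0$. Then $\nabla_w^{-2}\alpha_z=0$, so $\alpha_z=0$ and $\delta'\omega$ is exact. The case $\omega\wedge dw=0$ is analogous. These arguments use only $q\ne0$ and $\tau_q\ne0$. Both conditions, and the module $\V$, are preserved by the involution \eqref{inv} with $q\mapsto-e^{-u}/q$. So $\delta'\omega$ is exact for every law with at most three components.
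\end{step}

\begin{step}[$\delta'\Omega$ is not exact]
We have $\delta(vf)=v(\delta f)-(vf)\,v(\delta q)$ for every function $f$. Therefore $\delta\gamma_3\equiv v^3(\delta\Gamma-\gamma_1\delta q)$ modulo forms of order at most $3$. Since $\gamma_1(L_w)=\gamma(L_w)$,
\[
(\delta\Gamma-\gamma_1\delta q)(L_w)=q^2V_w\varphi .
\]
The Cartan differentials of $\kappa_w$ and of the coefficients of $L_w$ have order at most $2$. Hence $\delta(\gamma_3(L_w))$ has order $4$ and symbol $-q^2\xi\lambda_w^4/q_w^3$.

If $\delta'\Omega$ were exact, we would have $\gamma_3(L_w)=\nabla^{-2}_wP$ for some $P$. Applying $\delta$, we see that $\delta P$ has order $3$ and that $L_w\delta P$ has the symbol just found. By (b), $q\lambda_w^4/q_w^3$ is divisible by $\Delta$. But at $\lambda=(\tau_w,\tau_z)$ the first equals $qq_w\ne0$, while $\Delta=0$. This contradiction, together with the previous step, proves the theorem.\qedhere
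\end{step}
\end{proof}

\section{Closing remarks}\label{sec:closing}

The number of families in Theorem~\ref{thm:main} has a simple interpretation, which was not used in the proof. The contact Hamiltonians $T^{j+1}h(X,Y)$ with $j>k$ change the Darboux coordinates without changing $u,\chi_1,\dots,\chi_k$. The bracket of two of them involves only indices $j\ge2k+2$. The indices that no bracket reaches are $k+1,\dots,2k+1$, and these are the ones occurring in \eqref{all}.

For $k=l=0$, Theorem~\ref{thm:main} confirms in all orders the expectation of \cite{ks}, with the understanding that each of the two local laws may be multiplied by an arbitrary function of two variables. These multipliers also account for the differentiated laws of \cite{ks}. For $|I|>0$ the $3$-form $\bar D_I\alpha\wedge dx\wedge dy$ is exact, and the independence of the $\bar D_I\alpha$ shows up only after multiplication by $f(x,y)$.

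All our statements concern germs at points satisfying the stated nondegeneracy conditions. The assumption $\Lambda\ne0$ enters through the term $e_a$ in $\LL_a\eta$, which expresses the nondegeneracy of the contact form, so the proof does not apply as it stands to the Ricci-flat heavenly equations. We have also not classified the conservation laws of $\Q$. It would be interesting to know whether $\Omega$ is the only one that survives on $\tilde\Q$.

\end{document}
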